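\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage[comma,authoryear,square]{natbib}

\newcommand{\eps}{\varepsilon}
\newcommand{\PW}{\textsc{Possible Winner}}
\newcommand{\CM}{\textsc{Coalitional Manipulation}}
\newcommand{\SAT}{\textsc{CNF-Sat}}
\newcommand{\caveat}{\ensuremath{\mathsf{coNP}\subseteq\mathsf{NP/poly}}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title{Kernelization Complexity of the Possible Winner Problem: A Dichotomy and Optimal Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \PW{} problem asks whether given partial votes can be completed so that a chosen candidate wins. Dey, Misra, and Narahari ruled out kernels of size polynomial in the number $m$ of candidates for maximin, Copeland, Bucklin, ranked pairs, and scoring rules with a long strictly decreasing run. Their results leave open the other scoring rules, such as $k$-approval, and the actual size of the best kernels.

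We prove that, unless \caveat, the only pure scoring rules with a polynomial kernel are plurality, veto, and the constant rule. Purity can be dropped under the infinitely-often form of the same assumption. We then show that the optimal kernel size is $2^{m^{1\pm o(1)}}$ for maximin, Bucklin, and all remaining pure scoring rules with polynomially bounded entries, and $2^{m^{2\pm o(1)}}$ for Copeland and ranked pairs. These sharper lower bounds assume that unsatisfiability of CNF formulas on $\nu$ variables needs nondeterministic circuits of size $2^{\nu^{1-o(1)}}$. The restriction on the entries cannot be removed, since one explicit scoring rule has exponent $2$. In contrast, \CM{} has a polynomial compression for any number of manipulators.
\end{abstract}

\keywords{Computational social choice, possible winner, scoring rules, kernelization, dichotomy}

\section{Introduction}

Agents who vote often compare only some pairs of candidates. It is then natural to ask whether a given candidate can still win once the missing comparisons are supplied. This is the \PW{} problem \citep{KL}. It is NP-hard for most common voting rules \citep{XC}. Among nonconstant pure scoring rules, it is solvable in polynomial time for plurality and veto and is NP-complete otherwise \citep{BD,BR}.

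Many elections have few candidates and many voters, and the problem is fixed parameter tractable in the number $m$ of candidates \citep{BHN,KKM}. \citet{nine} asked how far voting problems can be shrunk in polynomial time for this parameter. The closest work to ours is that of \citet{DMN}. Unless \caveat, they exclude polynomial kernels for maximin, Copeland, Bucklin, ranked pairs, and scoring rules whose vectors decrease strictly along $m^{\Omega(1)}$ consecutive positions. The last condition holds for Borda. It fails for $k$-approval, $k$-veto, $(2,1,\dots,1,0)$, and every rule that rewards only a fixed number of positions. \citet{Betzler} gives a lower bound for $k$-approval with a different parameter, namely $k$ together with the number of partial votes. We know of no stronger kernel lower bounds for the parameter $m$.

\subsection{Our Methodology}

The reductions of \citet{DMN} start from \textsc{Set Cover} and let one vote change the scores of all elements of a set. Under $2$-approval a vote rewards only two candidates, so this is impossible. We start from \SAT{} with $\nu$ variables instead. Each clause becomes a vote that selects one literal. False literals get capacity zero, and true literals get enough capacity for all clauses.

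There may be exponentially many clauses. Producing each capacity by repeated doubling would then cost about $\nu^2$ candidates. We produce them together, with linear equations of total size $O(\nu\log^2\nu)$, by using the expansion of $x(1-x)$ in iterates of the tent map. This expansion has been used for neural networks \citep{Yar} and quadratic optimization \citep{BHH}; the shadows of Klee--Minty cubes in \citep{GHOT} are a related phenomenon. We then realize the equations by votes. Under a general scoring rule an equation costs a candidate. Under Copeland and ranked pairs it costs only a \emph{pair} of candidates, which accounts for the two different exponents.

\subsection{Contributions}

Call a score vector \emph{hard} if it has at least three distinct values, or two values that each occur at least twice. Up to scaling and shifting, the other vectors are plurality, veto, and the constant vector.

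\begin{theorem}\label{thm:dich}
If a scoring rule has only finitely many hard vectors, then its \PW{} problem is solvable in polynomial time. Otherwise, a polynomial kernel or compression in $m$ gives polynomial-size nondeterministic circuits for CNF unsatisfiability at infinitely many input lengths. If the rule is also pure, it gives \caveat.
\end{theorem}

Exponential lower bounds need a quantitative assumption.

\medskip\noindent\textbf{Hypothesis H.} For no $\eta>0$ are the unsatisfiable CNF formulas with $\nu$ variables and length $s$ recognized by nondeterministic circuits of size $2^{O(\nu^{1-\eta})}s^{O(1)}$.

\medskip\noindent
This is stronger than $\mathsf{coNP}\not\subseteq\mathsf{NP/poly}$. It is a nonuniform, co-nondeterministic analogue of Weak ETH, with no restriction on clause width. The recently reported refutations of ETH do not save a fixed power in the exponent \citep{SH}, so they do not contradict it.

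\begin{theorem}\label{thm:size}
\PW{} has kernels of the sizes in the table below, where $\Delta$ is the difference between the largest and smallest entries of the score vector. Under Hypothesis H, it has no compression of the size in the last column, for any $\eta>0$.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}\hline
Voting rule & Kernel & Excluded\\\hline
Any pure scoring rule with a hard vector & $\min\{(m\Delta)^{O(m)},2^{O(m^2)}\}$ & $2^{O(m^{1-\eta})}$\\\hline
Maximin, Bucklin & $2^{O(m\log m)}$ & $2^{O(m^{1-\eta})}$\\\hline
Copeland, ranked pairs & $2^{O(m^2)}$ & $2^{O(m^{2-\eta})}$\\\hline
The scoring rule $\alpha_i=2^{(m-i)^4}$ & $2^{O(m^2)}$ & $2^{O(m^{2-\eta})}$\\\hline
\end{tabular}
\end{center}
\end{theorem}

The powers of $m$ match in the last three rows, and in the first row whenever $\Delta\le2^{m^{o(1)}}$. Our reductions also make all these problems MK[2]-hard. Hence a polynomial Turing kernel for any of them would give one for \SAT{} and for all of WK[1] \citep{HKSWW}.

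\citet{DMN} also give polynomial kernels for \CM{} when there are $\poly(m)$ manipulators. Theorem~\ref{thm:cm} shows that standard tools give a polynomial compression without this restriction, and a kernel for maximin, Copeland, and every NP-hard scoring rule.

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:hard} proves the lower bounds, and Section~\ref{sec:kernels} gives the kernels.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$ and $x_+=\max\{x,0\}$. A \emph{partial vote} is a partial order on the $m$ candidates, and an \emph{extension} is a linear order containing it. An instance of \PW{} lists partial votes one by one and names a candidate $c$. It asks whether the votes have extensions in which $c$ wins. As in \citep{DMN}, winning means being the unique winner. \CM{} is the case in which each vote is complete or empty.

Let $\#(x\succ y)$ be the number of votes that rank $x$ above $y$. The \emph{margin} of $x$ over $y$ is $D(x,y)=\#(x\succ y)-\#(y\succ x)$.

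\begin{itemize}
\item \textbf{Scoring rules.} For every $m$ there is an integer vector $\alpha_1\ge\dots\ge\alpha_m$, computable in time $\poly(m)$. Position $i$ earns $\alpha_i$ points, and the highest total wins. We put $\delta_i=\alpha_i-\alpha_{i+1}$ and call $i$ a \emph{gap} if $\delta_i>0$. The rule is \emph{pure} if each vector arises from the previous one by inserting an entry. In a pure rule, every vector after a hard vector is hard.
\item \textbf{Maximin.} The largest value of $\min_{y\ne x}D(x,y)$ wins.
\item \textbf{Copeland.} The largest number of candidates $y$ with $D(x,y)>0$ wins.
\item \textbf{Bucklin.} The score of $x$ is the least $k$ such that a strict majority ranks $x$ among the first $k$. The lowest score wins.
\item \textbf{Ranked pairs.} Arcs $(x,y)$ are considered by decreasing margin and are locked unless they close a cycle. A candidate is the unique winner if it ends on top however ties between arcs are broken.
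\end{itemize}

We usually describe a partial vote by a \emph{window}: an interval of positions together with a partial order on the candidates that fill it. All other candidates have arbitrary fixed positions.

\paragraph{Parameterized Complexity.} A \emph{compression} of size $S(m)$ maps each instance, in polynomial time, to an equivalent instance of some fixed language with at most $S(m)$ bits. It is a \emph{kernel} if that language is the problem itself. If an NP-hard problem has a compression of size $S$ into a language in NP, then reducing back gives a kernel of size $S^{O(1)}$.

We use the argument of \citet{FS} in the following quantitative form.

\begin{lemma}\label{lem:fs}
Fix $\nu$ and $S$. Suppose a polynomial-time algorithm maps each CNF formula on $2\nu$ variables to a string of length less than $S$ that determines its satisfiability. Then the unsatisfiable formulas with $\nu$ variables and length $s$ have nondeterministic circuits of size $\poly(S,s)$.
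\end{lemma}

\begin{proof}
If $S>2^\nu$, try all assignments. Otherwise let $T=2^{\lceil\log_2S\rceil}$. The disjunction of $T$ formulas is equisatisfiable with a CNF formula that has $\log_2T\le\nu$ extra selector variables: extend each clause of formula $i$ by the literals saying that the selector differs from $i$. So every $T$-tuple is mapped to one of fewer than $2^T$ strings.

Let $X$ be a nonempty set of unsatisfiable formulas. Some string is the image of at least $(|X|/2)^T$ tuples from $X^T$, and these tuples contain at least half the members of $X$. Start with all unsatisfiable formulas and repeatedly remove such a half. This takes $O(s)$ strings. The circuit guesses a tuple containing its input and checks that the image is one of these strings. No tuple containing a satisfiable formula passes the check.
\qed\end{proof}

\section{Hardness of Kernelization for the Possible Winner Problem}\label{sec:hard}

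Throughout this section, $\varphi$ is a CNF formula with $\nu$ variables and $t$ clauses. We assume that $\nu$ is large and that no clause is empty, repeated, or tautological. Thus $t\le3^\nu$.

\subsection{From Formulas to Linear Systems}

A \emph{system} has variables $y$ ranging over $\{0,\dots,U\}$ and equations $L_e(y)=\rho_e$, where $L_e$ has coefficients in $\{-1,0,1\}$. The integers $U$ and $\rho_e$ are written in unary. An \emph{occurrence} is a nonzero coefficient. The \emph{size} of a system is its number of equations plus its number of occurrences. Coefficients bounded by a constant can be simulated with copies of variables.

\begin{lemma}\label{lem:tent}
Given $\nu$ and $M\le2^{O(\nu)}$, one can construct in time $\poly(\nu,M)$ a system of size $O(\nu\log^2\nu)$ that has a variable $p_\ell$ for each of the $2\nu$ literals $\ell$, such that:
\begin{enumerate}
\item every solution in nonnegative integers has $p_\ell\,p_{\bar\ell}=0$ for all $\ell$;
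\item for every truth assignment, some solution has $p_\ell\ge M$ for all true literals $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=\max\{2,\lceil\log_2M\rceil\}=O(\nu)$. We handle $k$ pairs $(p_i,\bar p_i)$ with size $O(k\log^2k)$ and $U=2^{O(k)}$. Taking $\lceil\nu/k\rceil$ disjoint copies then proves the lemma.

Put $H=2\cdot4^k$. Let $z$ be a number with $k+1$ bits, and impose
\begin{gather}
Z=z(2^{k+1}-z),\qquad w_0=2^kz,\qquad w_k=4^k,\label{eq:ends}\\
w_i+p_i=2w_{i-1},\qquad w_i+\bar p_i=2H-2w_{i-1}\qquad(i\in[k]),\label{eq:tent}\\
4^k+2\sum_{i=1}^k4^{k-i}w_i=4^kZ.\label{eq:sum}
\end{gather}

These conditions form a system of the required size. A variable $u$ is made a bit by $u+u'=1$. The bits of $Z$ are computed from those of $z$ by a circuit with $O(k\log k\log\log k)$ NAND gates \citep{SS}. A gate with inputs $u,v$ and output $u''$ is expressed by $u+v+2u''=2+v'$, with a new bit $v'$. Horner's rule expresses $z$, $Z$, $2^kz$, and both sides of \eqref{eq:sum} by $O(k)$ equations of constant size. All values are at most $2^{O(k)}$.

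Let $f(w)=w(H-w)$. Adding the two equations in \eqref{eq:tent} gives $p_i+\bar p_i=2H-2w_i$. Multiplying them therefore gives
\[4f(w_{i-1})=f(w_i)+Hw_i+p_i\bar p_i.\]
Multiply by $4^{k-i}$ and sum over $i$. By \eqref{eq:ends}, $f(w_0)=4^kZ$ and $f(w_k)=16^k$, so
\[4^k\Bigl(4^kZ-4^k-2\sum_{i=1}^k4^{k-i}w_i\Bigr)=\sum_{i=1}^k4^{k-i}p_i\bar p_i.\]
Hence, given \eqref{eq:ends} and \eqref{eq:tent}, equation \eqref{eq:sum} holds if and only if every $p_i\bar p_i$ vanishes. This proves the first property.

For the second, suppose one member of each pair is required to be zero. Start from $w_k=4^k$ and work backwards. Set $w_{i-1}=w_i/2$ if $p_i=0$, and $w_{i-1}=H-w_i/2$ if $\bar p_i=0$. By induction, $w_i$ is an odd multiple of $2^{k+i}$ in $(0,H)$. So $z=w_0/2^k$ is an integer below $2^{k+1}$, and the other member of pair $i$ equals $2(H-w_i)\ge2^k\ge M$.
\qed\end{proof}

A \emph{choice system} is a system together with a family of nonempty sets of equations, called \emph{clauses}. A \emph{solution} selects one equation from each clause and assigns the variables so that
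\[L_e(y)+\load_e=\rho_e\qquad\text{for every }e,\]
where $\load_e$ is the number of clauses that select $e$. In a \emph{weak solution}, each clause may select any nonempty subset of its equations.

\begin{lemma}\label{lem:choice}
One can construct in polynomial time a choice system of size $N=O(\nu\log^2\nu)$ that has a solution if $\varphi$ is satisfiable, and has no weak solution otherwise. Each variable has a positive even number of occurrences, and $U$ is at least the number of clauses.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:tent} with $M=t$. For each literal $\ell$, add a variable $s_\ell$ and the equation $s_\ell-p_\ell+\load_\ell=0$. Use the clauses of $\varphi$. A satisfying assignment gives a solution in which each clause selects a true literal. In a weak solution, each selected literal has $p_\ell>0$, so the selected literals are consistent and satisfy $\varphi$. Finally, add a second copy of all equations and clauses on the same variables, and increase $U$ if necessary.
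\qed\end{proof}

We arrange the occurrences of each variable in a cycle and write $o^+$ for the successor of an occurrence $o$. We write $n_e^-$ for the number of negative occurrences in $e$.

One family of score vectors needs a second encoding, without clauses.

\begin{lemma}\label{lem:binary}
One can construct in polynomial time a matrix $G\in\{0,1\}^{q\times n}$ and a polynomially bounded vector $\rho\in\mathbb Z^q$, with $q=O(\nu\log^2\nu)$, such that $\varphi$ is satisfiable if and only if $Gz=\rho$ for some $z\in\{0,1\}^n$. The first row of $G$ consists of ones.
\end{lemma}

\begin{proof}
For a truth assignment, let $x_\ell\in\{0,1\}$ be the value of literal $\ell$, and let $x(S)=\sum_{\ell\in S}x_\ell$. For a clause $C$ with $x(C)=s$, we have
\begin{align*}
\min\{s,1\}&=s-\binom s2+\sum_{k=2}^{\nu}(s-k)_+,\\
\binom{|C|}2-\binom s2&=\sum_{\{\ell,\ell'\}\subseteq C}\bigl(x_{\bar\ell}+(x_\ell+x_{\bar\ell'}-1)_+\bigr).
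\end{align*}
In the first identity the sum equals $\binom{s-1}2$ when $s\ge1$. The second counts the pairs that are not both true, each pair being taken in one fixed order.

Summing over the clauses gives $M=O(\nu^2t)$ sets of literals $S_j$ and integers $0\le k_j\le\nu$ with the following property: the number of satisfied clauses plus $B=\sum_C\binom{|C|}2$ equals $\sum_j(x(S_j)-k_j)_+$. So $\varphi$ is satisfiable if and only if
\begin{equation}\label{eq:relu}
\sum_jz_j\bigl(x(S_j)-k_j\bigr)\ge t+B
\end{equation}
for some assignment $x$ and some $z\in\{0,1\}^M$. To the system of Lemma~\ref{lem:tent}, add these binary variables and the $O(\nu)$ constraints
\begin{gather*}
r_\ell\le p_\ell,\qquad r_\ell\le\sum_{j:\ell\in S_j}z_j,\qquad r'_k=\sum_{j:k_j\ge k}z_j\quad(k\in[\nu]),\\
\sum_\ell r_\ell-\sum_kr'_k\ge t+B.
\end{gather*}
Given \eqref{eq:relu}, we satisfy them by setting $r_\ell=x_\ell\sum_{j:\ell\in S_j}z_j$. Conversely, given a solution, any assignment that makes all literals with $p_\ell>0$ true satisfies \eqref{eq:relu}.

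The remaining steps are standard; compare \citep{RW}. Add slack variables, and write each variable as a sum of polynomially many binary variables. Each row now reads $g^+z-g^-z=\rho_i$, with $0/1$ vectors $g^\pm$ of some length $n_0$. Replace it by $g^-z+s_i=n_0$ and $g^+z+s_i=n_0+\rho_i$, where $s_i$ is a sum of $n_0$ new binary variables. Finally, double the number of columns by adding zero columns, and require that exactly half of all variables equal one.
\qed\end{proof}

\subsection{Scoring Rules}

We first reduce the task to prescribing scores exactly. A \emph{target instance} consists of $n$ partial votes and a target $\tau(x)$ for every candidate. We require that:
\begin{itemize}
\item the targets sum to $n\sum_i\alpha_i$;
\item two candidates $c$ and $d$ receive exactly their targets in every extension;
\item each target is given as an integer combination of the $\alpha_i$ whose coefficients are polynomially bounded and sum to $n$.
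\end{itemize}
The \emph{excess} $\exc(x)$ is the score of $x$ minus $\tau(x)$. An extension is \emph{exact} if all excesses vanish. Since the excesses sum to zero, it suffices that none is positive.

A \emph{tolerance} is a number $\eps>0$ such that every extension with all excesses below $\eps$ is exact. It must be given as an integer combination of the $\delta_i$ with polynomially bounded coefficients. The next lemma is the usual score adjustment \citep{BRR}.

\begin{lemma}\label{lem:target}
Given a target instance for a nonconstant vector and a tolerance, one can add polynomially many complete votes so that $c$ is a possible winner if and only if an exact extension exists.
\end{lemma}

\begin{proof}
Take the $m$ cyclic shifts of an order in which $x$ and $d$ are adjacent. Swap $x$ and $d$ in the shift where they occupy positions $i$ and $i+1$. Relative to all other candidates, $x$ gains $\delta_i$ and $d$ loses $\delta_i$, or the reverse, as we choose.

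Polynomially many such blocks make the total of each $x\notin\{c,d\}$, minus the total of $c$, equal to $\exc(x)-\eps$. Now raise all candidates other than $d$ by $\alpha_1-\alpha_m$, more times than there are votes so far. Then $d$ is always below $c$. Thus $c$ wins if and only if all excesses are below $\eps$.
\qed\end{proof}

Using $\eps=0$ in this proof gives the same statement for co-winners.

\begin{theorem}\label{thm:scoring}
There is a constant $K$ with the following property. Given $\varphi$ and any hard vector $\alpha$ of length $m\ge K\nu\log^2\nu$, one can construct in polynomial time an instance of \PW{} for $\alpha$ that is a yes-instance if and only if $\varphi$ is satisfiable.
\end{theorem}

\begin{proof}
Take $N$ and $q$ from Lemmas~\ref{lem:choice} and~\ref{lem:binary}, and choose $K$ so that $m\ge4q+2N+6$. We construct a target instance and a tolerance in each of three cases. Candidates with no stated role have constant scores, which serve as their targets. When stating other targets, we omit the constant number of points earned outside windows.

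In each case, let $\Gamma$ be the set of differences of entries of $\alpha$ at positions that lie in windows. Let $\Gamma_j$ be the set of sums of $j$ elements of $\Gamma$. The form of the targets will show that all excesses lie in $\Gamma_T$, for an explicit polynomially bounded $T$. The least positive element of $\Gamma_T$ is then a tolerance, provided we can compute it.

\medskip\noindent\textbf{Case 1: there is a gap $g_1$ in $[2q,m-2q]$.}
Let $g_2$ maximize $\delta_i$ over $i\in[q,m-q]$. Put $g=g_2$ if $\delta_{g_2}\ge q^2\delta_{g_1}$, and $g=g_1$ otherwise. All votes use the window $g-q+1,\dots,g+q$. Denote its entries by $\beta_1\ge\dots\ge\beta_{2q}$. Note that $\beta_i-\beta_{q+i}\ge\delta_g$ for $i\in[q]$.

\paragraph{Candidates.} There are candidates $u_i$ and $v_i$ for each row $i$ of $G$.

\paragraph{Partial Votes.} For each column $j$, one vote fills the window with two mutually incomparable chains of length $q$. The $i$th member of the first chain is $u_i$ if $G_{ij}=1$, and $v_i$ otherwise. The other candidate of that pair is the $i$th member of the second chain. An extension of the vote is \emph{clean} if one chain lies entirely above the other.

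\paragraph{Targets.} With $r_i=2\rho_i-\rho_1-\sum_jG_{ij}+n$, put
\[\tau(u_i)=r_i\beta_i+(n-r_i)\beta_{q+i},\qquad\tau(v_i)=(n-r_i)\beta_i+r_i\beta_{q+i}.\]

Suppose all votes are clean, and let $z_j=1$ when the first chain of vote $j$ is on top. Then $u_i$ is in the upper half $2(Gz)_i-(Gz)_1-\sum_jG_{ij}+n$ times. Considering $i=1$ first, we see that the extension is exact if and only if $Gz=\rho$.

We claim that an extension with all excesses below $\delta_g/q^2$ is clean and exact. For one vote, let $\Phi$ be the sum over $i$ of $i$ times the points given to $u_i$ and $v_i$. Let $a_p$ be the number of members of the first chain among the first $p$ positions of the window. With $F(a)=a(a+1)/2$,
\[\Phi=2F(q)\beta_{2q}+\sum_{p=1}^{2q-1}(\beta_p-\beta_{p+1})\bigl(F(a_p)+F(p-a_p)\bigr).\]
The function $F(a)+F(p-a)$ is strictly convex and symmetric on the feasible range of $a$, so it is largest exactly at the two ends. Both clean extensions attain an end for every $p$, and have $\Phi=\Phi_0:=\sum_ii(\beta_i+\beta_{q+i})$. Any other extension has $0<a_q<q$, and hence $\Phi\le\Phi_0-\delta_g$. Since the excesses sum to zero,
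\begin{align*}
\sum_{\text{votes}}(\Phi_0-\Phi)&=-\sum_ii\bigl(\exc(u_i)+\exc(v_i)\bigr)\\
&=\sum_i(q-i)\bigl(\exc(u_i)+\exc(v_i)\bigr)<\delta_g.
\end{align*}
So every vote is clean. The excesses of $u_i$ and $v_i$ are then multiples of $\beta_i-\beta_{q+i}\ge\delta_g$, so none is positive. This proves the claim. In particular, an exact extension exists if and only if $\varphi$ is satisfiable.

\paragraph{Tolerance.} If $\delta_{g_2}\ge q^2\delta_{g_1}$, the claim shows that $\delta_{g_1}$ is a tolerance. Otherwise $\beta_1-\beta_{2q}\le2q^3\delta_g$, so $\Gamma_1,\dots,\Gamma_T$ lie in an interval of length $4Tq^3\delta_g$. Compute these sets in turn, keeping a representation of each element. Stop as soon as one has more than $4Tq^5$ elements. In that event two of its elements differ by at most $\delta_g/q^2$, and their difference is a tolerance by the claim. If we never stop, we have computed $\Gamma_T$ and take its least positive element.

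\medskip\noindent\textbf{Case 2: there is a gap in $[2,m-2]$, but none in $[2q,m-2q]$.}
The middle of $\alpha$ lies in a maximal run of at least $m-4q\ge N+2$ equal entries. Some gap in $[2,m-2]$ borders this run. Reversing all votes and replacing $\alpha$ by $(-\alpha_m,\dots,-\alpha_1)$ negates all scores. We may therefore assume that this gap $g\ge2$ lies above the run, so that $\alpha_g>\alpha_{g+1}=\dots=\alpha_{g+N+2}$.

\paragraph{Candidates.} We use the choice system of Lemma~\ref{lem:choice}. There is a candidate $e$ for each equation, a candidate $f_o$ for each occurrence, and a candidate $h$.

\paragraph{Partial Votes.} For a clause $C$, one vote leaves its members unordered in positions $g,\dots,g+|C|-1$. The member in position $g$ is regarded as selected. For a positive occurrence $o$ in $e$, there are $U$ votes that fill positions $g-1,\dots,g+2$ with the two chains
\[f_o\succ e\qquad\text{and}\qquad f_{o^+}\succ h.\]
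For a negative occurrence, exchange $e$ and $h$.

\paragraph{Targets.} Put $\tau(f_o)=U(\alpha_{g-1}+\alpha_{g+1})$. The target of $e$ is $\alpha_{g+1}$ for each window containing it, plus $\delta_g(\rho_e+Un_e^-)$. The target of $h$ makes the total correct.

In a vote for $o$, the candidates $f_o$ and $f_{o^+}$ together earn $\alpha_{g-1}+\alpha_{g+1}$ if the extension is clean. Otherwise they earn the larger amount $\alpha_{g-1}+\alpha_g$. So in an exact extension all these votes are clean.

In a clean extension, let $z_o$ count the votes for $o$ with $f_o$ on top. Then $f_{o^+}$ occupies position $g-1$ in $z_{o^+}+U-z_o$ windows, so its target says $z_{o^+}=z_o$. Thus all occurrences of a variable carry a common value, and these values form an assignment $y$. Candidate $e$ occupies position $g$ in $L_e(y)+Un_e^-+\load_e$ windows, so its target says $L_e(y)+\load_e=\rho_e$. Conversely, a solution defines a clean extension that meets these targets, and hence also that of $h$.

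The windows contain at most three distinct entries. So $|\Gamma_T|=O(T^2)$, and we can compute a tolerance. As $\Gamma_T=-\Gamma_T$, it remains a tolerance after undoing the reversal.

\medskip\noindent\textbf{Case 3: the gaps are exactly $1$ and $m-1$.}
Shift $\alpha$ to $(\delta_1,0,\dots,0,-\delta_{m-1})$.

\paragraph{Candidates.} Take those of Case~2 and a candidate $x_o$ for each occurrence.

\paragraph{Partial Votes.} A clause vote leaves its members unordered at the top and ranks $d$ last. For a positive occurrence $o$ in $e$, take $U$ votes of each of the two kinds
\[e\succ\dots\succ f_o\qquad\text{and}\qquad h\succ\dots\succ f_{o^+}.\]
Here the chain contains everyone except $x_o$, who is incomparable with all others. For a negative occurrence, exchange $e$ and $h$.

\paragraph{Targets.} Put $\tau(f_o)=-U\delta_{m-1}$, $\tau(x_o)=U(\delta_1-\delta_{m-1})$, and $\tau(e)=\delta_1(\rho_e+Un_e^-)$. The target of $h$ makes the total correct.

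Consider an exact extension. The candidates $f_o$ are never first, so they take exactly half of the last places in the occurrence votes. The candidates $x_o$ take the other half. Their total target then forces them to take half of the first places. Hence $x_o$ is first or last in each of its $2U$ votes, and its own target makes it last exactly $U$ times.

Let $z_o$ count the votes of the first kind in which $x_o$ is last. Then $f_{o^+}$ is last $(U-z_{o^+})+z_o$ times, so $z_{o^+}=z_o$. Among the votes for $o$, candidate $e$ is first $z_o$ times if $o$ is positive, and $U-z_o$ times otherwise. The targets of the equations therefore give a solution, as in Case~2. Conversely, a solution prescribes the numbers $z_o$ and the selections, and these give an exact extension. Again $|\Gamma_T|=O(T^2)$.

\medskip
Every hard vector falls under one of the three cases, and Lemma~\ref{lem:target} completes the proof.
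\qed\end{proof}

\subsection{Maximin Voting Rule}

We begin with tools that also serve in later subsections. A \emph{counter} is a property of linear orders. Its \emph{count} is the number of votes that have the property. Suppose that distinct counters $\kappa_e$ and $f_o$ are assigned to the equations and occurrences of a system in which every variable occurs at least twice. For an occurrence $o$ in $e$, let $\kappa_o$ mean $\kappa_e$ if $o$ is positive and $\neg\kappa_e$ otherwise. A \emph{relay} for $o$ is a partial vote such that:
\begin{itemize}
\item every extension satisfies $f_o\Rightarrow\kappa_o$ and $\kappa_o\Rightarrow\neg f_{o^+}$;
\item some extension makes $f_o,\kappa_o,\neg f_{o^+}$ all true, and another makes them all false;
\item every other assigned counter is constant over the extensions.
\end{itemize}

\begin{lemma}\label{lem:relay}
Let $P_0$ be a list of partial votes in each of which every $f_o$ is constant. Add $U$ copies of a relay for each occurrence. One can prescribe counts for all assigned counters so that the following holds. An extension of $P_0$ in which $\kappa_e$ has count $k_e$ can be completed to meet the prescriptions if and only if the equations $L_e(y)+k_e=\rho_e$ have a solution.
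\end{lemma}

\begin{proof}
Ignore the constant contributions to a counter from relays that do not involve it, and those of $P_0$ to $f_o$. Prescribe $U$ for $f_o$ and $\rho_e+Un_e^-$ for $\kappa_e$.

Let $z_o^1\le z_o^2\le z_o^3$ be the counts of $f_o,\kappa_o,\neg f_{o^+}$ in the relays for $o$. The prescription for $f_{o^+}$ says $z^1_{o^+}=z_o^3$. Going around the cycle of a variable, we find that all these numbers are equal, and we assign their common value to that variable. The count of $\kappa_e$ is then $L_e(y)+Un_e^-+k_e$. Conversely, given a solution, use the all-true extension in as many copies as the value of the variable, and the all-false extension in the rest.
\qed\end{proof}

A \emph{quota} is a requirement $\#(u\succ v)\ge\theta(u,v)$.

\begin{lemma}\label{lem:quota}
One can construct in polynomial time partial votes on $O(\sqrt N)$ candidates, and $O(N)$ quotas, such that some extension meets all quotas if and only if $\varphi$ is satisfiable.
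\end{lemma}

\begin{proof}
Take the choice system of Lemma~\ref{lem:choice}. Let $t'$ be its number of clauses and $k=\lceil\sqrt N\rceil+2$.

\paragraph{Candidates.} There are eight sets of size $k$: $A=\{a_j\}$, $A'=\{a'_j\}$, $B=\{b_i\}$, $B'=\{b'_i\}$, and $R_1,S_1,R_2,S_2$.

\paragraph{Counters.} Add variables $\lambda_i,\mu_i$ for $i\in[k]$, and equations $\sum_i\lambda_i=t'$ and $\sum_i\mu_i=t'$. Give each equation so far its own counter of the form $b_i\succ a_j$. Next, add the equations $-\lambda_i=0$ with counters $b_i\succ b'_i$, and $-\mu_j=0$ with counters $a'_j\succ a_j$. In Lemma~\ref{lem:relay}, these force $\lambda_i$ and $\mu_j$ to equal the corresponding counts in $P_0$.

There are at most $N+4k\le2k^2$ occurrences, and all cycles have even length. Around each cycle, assign distinct counters $r\succ s$ with $(r,s)$ alternately in $R_1\times S_1$ and $R_2\times S_2$.

\paragraph{Relays.} Write $f_o,\kappa_o,\neg f_{o^+}$ as $u_1\succ v_1$, $u_2\succ v_2$, $u_3\succ v_3$. Fill a window with the chains
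\[u_3\succ u_2\succ u_1\qquad\text{and}\qquad v_1\succ v_2\succ v_3.\]
The implications follow by transitivity, and either chain can be placed on top. Any other undetermined pair joins two of the three groups $A\cup A'\cup B\cup B'$, $R_1\cup S_1$, and $R_2\cup S_2$. It therefore carries no counter.

\paragraph{Clause Votes, $P_0$.} The vote for a clause $C$ fills a window with $A\cup A'\cup B\cup B'$, subject to
\[b'_j\succ b_i\ \ (i\ne j),\qquad a_i\succ a'_j\ \ (i\ne j),\qquad B'\succ A'.\]
It also has $a_j\succ b_i$, unless $b_i\succ a_j$ is the counter of an equation in $C$.

Each count prescribed by Lemma~\ref{lem:relay} is expressed by two quotas. Suppose the choice system has a solution. If $C$ selects the equation with counter $b_i\succ a_j$, extend its vote to
\[A\setminus\{a_j\}\succ B'\setminus\{b'_i\}\succ b_i\succ b'_i\succ a'_j\succ a_j\succ A'\setminus\{a'_j\}\succ B\setminus\{b_i\}.\]
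The only counters of equations that hold here are $b_i\succ a_j$, $b_i\succ b'_i$, and $a'_j\succ a_j$. So all prescriptions can be met.

Conversely, suppose they are met. A clause vote has $b_i\succ b'_i$ for at most one $i$, since two indices would give the cycle $b_i\succ b'_i\succ b_j\succ b'_j\succ b_i$. As $\sum_i\lambda_i=t'$, each clause vote has exactly one such $i$. In the same way it has exactly one $j$ with $a'_j\succ a_j$. Then $b_i\succ b'_i\succ a'_j\succ a_j$. So each clause vote satisfies the counters of a nonempty subset of its clause, and of no other original equation. This gives a weak solution, and $\varphi$ is satisfiable.
\qed\end{proof}

We put these instances in a convenient form. By adding one complete vote and adjusting the quotas, we make the number $n$ of votes even. We may assume $0\le\theta\le n$, since a larger quota lets us output a fixed no-instance.

Now \emph{split} each candidate $v$ into a chain consisting of some copies of $v$ followed by $v$ itself. Different chains are related as their original candidates were. Replace each quota on $u\succ v$ by the same quota on $u\succ\hat v$, for some copy $\hat v$ of $v$. This preserves feasibility: we can keep the chains contiguous in one direction, and $u\succ\hat v$ implies $u\succ v$ in the other. Let $O$ be the set of originals and $I$ the set of copies. All quotas now lie in $O\times I$.

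In the reductions for maximin, Copeland, and ranked pairs, new candidates go to the bottom of the partial votes in a fixed order. Complete votes come from the following fact.

\begin{lemma}[\citealp{McG,Debord}]\label{lem:mcg}
Any antisymmetric integer margins on the pairs of distinct candidates, all of the same parity, are realized by a list of complete votes. The list can be computed in time polynomial in the number of candidates and the largest margin.
\end{lemma}

\begin{theorem}\label{thm:maximin}
\SAT{} reduces in polynomial time to \PW{} for maximin with $O(\nu\log^2\nu)$ candidates.
\end{theorem}

\begin{proof}
Split with one private copy for each quota, and add candidates $c,l_1,l_2,l_3$. Choose complete votes so that the total margins are as follows.
\begin{itemize}
\item $D(u,v)=4n+2+2(\#(u\succ v)-\theta(u,v))$ for each quota. Here and below, $\#$ counts only the $n$ extended votes.
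\item $D(l_1,c)=4n$.
\item $D(l_1,l_2)=D(l_2,l_3)=D(l_3,l_1)=8n$, and $D(l_1,u)=8n$ for $u\in O$.
\end{itemize}
On all other pairs the complete votes contribute zero, so $|D|\le n$.

The score of $c$ is $-4n$. The candidates in $O\cup\{l_1,l_2,l_3\}$ have score $-8n$. A copy $v$ with quota $(u,v)$ has score $-D(u,v)$, which is below $-4n$ exactly when that quota is met.
\qed\end{proof}

\subsection{Copeland Voting Rule}

\begin{theorem}\label{thm:copeland}
\SAT{} reduces in polynomial time to \PW{} for Copeland with $O(\sqrt\nu\log\nu)$ candidates.
\end{theorem}

\begin{proof}
Pad the instance of Lemma~\ref{lem:quota} to an odd number $k\ge3$ of candidates, and split with one copy per candidate. Thus $|O|=|I|=k$. Give quota zero to the pairs in $O\times I$ that have none. Add $c$ and a set $Z$ of $3k$ candidates.

Choose complete votes so that $D(u,v)=2(\#(u\succ v)-\theta(u,v))+1$ on $O\times I$. Then $v$ beats $u$ exactly when the quota fails. On all other pairs, let the complete votes contribute $\pm(n+1)$, so as to force the following outcomes.
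\begin{itemize}
\item Each of $I$ and $Z$ induces a regular tournament.
\item All of $I$ beats all of $Z\cup\{c\}$, and all of $Z$ beats all of $O$.
\item The candidate $c$ beats all of $Z$ and exactly $(k+3)/2$ members of $O$.
\end{itemize}
Put $w=3k+(k+1)/2$. The score of $c$ is $w+1$. Members of $O\cup Z$ score at most $3k$. A member of $I$ scores $w$ plus its number of failed quotas. So $c$ wins if and only if all quotas are met.
\qed\end{proof}

\subsection{Bucklin Voting Rule}

\begin{theorem}\label{thm:bucklin}
\SAT{} reduces in polynomial time to \PW{} for Bucklin with $O(\nu\log^2\nu)$ candidates.
\end{theorem}

\begin{proof}
Take the target instance for $2$-approval from the proof of Theorem~\ref{thm:scoring}. It has $n$ votes on a set $X$ of $k=O(\nu\log^2\nu)$ candidates. We may assume $0\le\tau\le n$, since otherwise no extension is exact. Add a new distinguished candidate $c^*$, a set $Z_1$ of size $k$, and sets $Z_2,Z_3$ of size $k+1$. There are $2n+1$ votes.
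\begin{itemize}
\item Each partial vote is preceded by $Z_1$ and followed by the other new candidates.
\item In $n$ complete votes, $c^*$ has position $k+2$. Each $x\in X$ precedes $c^*$ in exactly $n-\tau(x)$ of them. Members of $Z_2$ fill the other positions above $c^*$.
\item One complete vote begins with $Z_3\succ c^*$.
\end{itemize}
The Bucklin score of $c^*$ is $k+2$. A member of $Z_1\cup Z_2\cup Z_3$ is among the first $k+2$ at most $n$ times. A candidate $x\in X$ is there $n+\exc(x)$ times. So $c^*$ wins if and only if no excess is positive, that is, if and only if the extension is exact.
\qed\end{proof}

\subsection{Ranked Pairs Voting Rule}

\begin{theorem}\label{thm:rp}
\SAT{} reduces in polynomial time to \PW{} for ranked pairs with $O(\sqrt\nu\log\nu)$ candidates.
\end{theorem}

\begin{proof}
Take $O$, $I$, and the quotas from the proof of Theorem~\ref{thm:copeland}, and add candidates $c,y,z$. Choose complete votes so that, for $u\in O$ and $v\in I$:
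\begin{itemize}
\item $D(c,u)=D(u,y)=D(z,v)=8n$;
\item $D(y,z)=4n+2$ and $D(z,c)=4n$;
\item $D(v,u)=4n+2(\theta(u,v)-\#(u\succ v))$, which lies in $[2n,6n]$.
\end{itemize}
On all other pairs the complete votes contribute zero. The arcs of margin $8n$ are acyclic and are locked first.

If all quotas are met, $(y,z)$ is locked next. Then $c$ reaches every candidate along locked arcs, so it wins under all tie-breakings.

Suppose the quota $(u,v)$ fails, so that $D(v,u)\ge4n+2$. Break ties so that $(v,u)$ comes before $(y,z)$. Until $(y,z)$ is considered, arcs from $I$ to $O$ close no cycle. So $(v,u)$ is locked, and $(y,z)$ is rejected because of the path $z,v,u,y$. When $(z,c)$ is considered, no locked arc enters $z$. Hence $(z,c)$ is locked, and $c$ does not win.
\qed\end{proof}

\subsection{A Scoring Rule with Large Entries}

When the entries decrease very fast, a score reveals how often the candidate took each position. This again provides quadratically many counters.

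\begin{theorem}\label{thm:steep}
\SAT{} reduces in polynomial time to \PW{} for the pure scoring rule $\alpha_i=2^{(m-i)^4}$ with $m=O(\sqrt\nu\log\nu)$ candidates.
\end{theorem}

\begin{proof}
Let $k=\lceil\sqrt N\rceil$, and label the equations of Lemma~\ref{lem:choice} by distinct pairs $(i,j)\in[k]^2$. Let $\langle x,p\rangle$ be the counter ``$x$ is among the first $p$''.

\paragraph{Clause Votes, $P_0$.} The \emph{core} candidates
\[a_1,\dots,a_k,\ b'_1,\dots,b'_k,\ v,\ b_1,\dots,b_k\]
have consecutive \emph{home} positions in this order. These positions form the window of every clause vote. Within it, the only relations for a clause $C$ are $a_j\succ b_i$ for $(i,j)\notin C$. Call an extension \emph{regular} if:
\begin{itemize}
\item $v$ is at the home of some $b_i$;
\item each $b_i$ is at home or at the home of $b'_i$;
\item each $b'_i$ is at home or at the home of some $a_j$;
\item each $a_j$ is at home or at the home of $v$.
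\end{itemize}
In a regular extension, $v$ displaces some $b_i$, which displaces $b'_i$, which displaces some $a_j$, which takes the home of $v$. No other $a_{j'}$ can leave home, so $(i,j)$ is the only pair with $b'_i$ at the home of $a_j$. Since $b_i\succ a_j$, we have $(i,j)\in C$. Conversely, for each $(i,j)\in C$ this cyclic move gives a regular extension. We regard it as selecting $(i,j)$.

\paragraph{The System.} For each core candidate $x$ and home position $p$, add a variable $Y_{x,p}$ and the equation $-Y_{x,p}=0$ with counter $\langle x,p\rangle$. In Lemma~\ref{lem:relay}, the difference $Y_{x,p}-Y_{x,p-1}$ then counts the clause votes with $x$ in position $p$. (The second term is omitted at the first home.) Add equations setting this difference to zero for each placement that regularity forbids. Replace the load of equation $(i,j)$ by the difference for $b'_i$ at the home of $a_j$. The new system has size $O(k^2)$.

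Insert \emph{idle} occurrences, belonging to no equation, so that signs alternate around every cycle. A relay for an idle occurrence simply omits $\kappa_o$ and enforces $f_o\Rightarrow\neg f_{o^+}$. The proof of Lemma~\ref{lem:relay} is unchanged.

\paragraph{Candidates and Counters.} Divide the first $w=\Theta(k)$ positions into an upper, a middle, and a lower zone. Each zone has its own candidates, as many as it has positions. The core and its homes belong to the middle zone. Add $w$ dummies and $h,c,d$, so that $m=2w+3$. In clause votes, dummies fill all zone positions other than the homes.

With $x$ and $p$ taken from the indicated zone, assign distinct counters as follows. Each remaining equation gets a middle counter $\langle x,p\rangle$ with $x$ outside the core. Each positive occurrence gets a lower counter $\langle x,p\rangle$. Each negative occurrence gets a negated upper counter $\neg\langle x,p\rangle$. Zones of size $\Theta(k)$ suffice.

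\paragraph{Relays.} A relay involves at most one counter from each zone. Form a chain of length $w$ that has $x$ in place $p$ for each counter $\langle x,p\rangle$ involved, and dummies elsewhere. Fill the first $w+1$ positions with this chain and an incomparable $h$. Then $\langle x,p\rangle$ holds exactly when $h$ comes after $x$. So the lower counter implies the middle one, which implies the (unnegated) upper one. These are the required implications for a positive occurrence, and their contrapositives are those for a negative one. Placing $h$ first or last gives the two extreme extensions. The only other counters that vary belong to dummies or to $h$.

\paragraph{Targets.} Let $n_0$ be the number of votes so far. For each dummy $x$ and each $p\le w$, add $n_0$ votes with $x$ and $h$ unordered in positions $p,p+1$. These can always bring the count of $\langle x,p\rangle$ to a fixed value, and we prescribe that value. For every $x\ne h$ and every $p$, the count of $\langle x,p\rangle$ is now prescribed or constant. By Lemma~\ref{lem:relay}, all prescriptions can be met if and only if $\varphi$ is satisfiable.

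The score of $x$ is $n\alpha_m$ plus the sum over $p$ of $\delta_p$ times the count of $\langle x,p\rangle$. So the prescriptions define targets, and the target of $h$ makes the total correct. Each excess has the form $\sum_{p\le w}\gamma_p\delta_p$ with integers $|\gamma_p|\le2^{O(\nu)}\le2^{O(m^2)}$. On the other hand, $\delta_p/\delta_{p+1}\ge2^{\Omega(m^3)}$ for $p\le w$. Hence an excess has absolute value at least $\delta_{w+1}$ unless all its $\gamma_p$ vanish. Exact extensions are therefore those that meet the prescriptions, and $\delta_{w+1}$ is a tolerance. Apply Lemma~\ref{lem:target}.
\qed\end{proof}

\subsection{The Lower Bounds}

\begin{proof}[of Theorem~\ref{thm:dich}]
Suppose only finitely many vectors are hard. For large $m$, the problem is trivial or is solved by the flow algorithms for plurality and veto \citep{BD}. For bounded $m$, it is solvable in polynomial time \citep{BHN}.

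Now suppose infinitely many vectors are hard and there is a polynomial compression. For each large hard length $m$, take the largest $\nu$ with $m\ge2K\nu\log^2(2\nu)$. By Theorem~\ref{thm:scoring}, formulas on $2\nu$ variables compress to $\poly(\nu)$ bits. Lemma~\ref{lem:fs} gives polynomial-size nondeterministic circuits for unsatisfiability at input length $\nu$. For a pure rule all large lengths are hard, so this holds for all large $\nu$, and \caveat.
\qed\end{proof}

\begin{proof}[of the lower bounds in Theorem~\ref{thm:size}]
We may assume $\eta<1$. Compose a compression of the excluded size with the appropriate reduction among Theorems~\ref{thm:scoring}--\ref{thm:steep}. In every case, formulas on $2\nu$ variables compress to $2^{O(\nu^{1-\eta/3})}$ bits. By Lemma~\ref{lem:fs}, this contradicts Hypothesis H.
\qed\end{proof}

\section{Kernels for Possible Winner and Coalitional Manipulation}\label{sec:kernels}

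We use two classical results. First, vectors in $\mathbb R^r$ of norm at most $1$ that sum to zero can be ordered so that all partial sums have norm at most $r$; this Steinitz lemma holds for every norm \citep{GS}. Second, feasibility of an integer program with $p$ variables can be decided in time $p^{O(p)}$ times a polynomial in its length \citep{Kannan}.

\subsection{Possible Winner}

The next lemma combines the proximity argument of \citet{EW} with a marking step. Proximity has been used for kernels of scheduling problems by \citet{KK}.

\begin{lemma}\label{lem:prox}
Let $Z_1,\dots,Z_n\subseteq\{-\Delta,\dots,\Delta\}^r$ be explicitly listed nonempty sets, and let $b\in\mathbb Z^r$. Consider the question whether $\sum_jz_j\ge b$ for some $z_j\in Z_j$. In time polynomial in $\Delta$ and the input length, it reduces to an instance of a language in NP with $(2r\Delta)^{O(r)}$ bits.
\end{lemma}

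\begin{proof}
We may assume $\|b\|_\infty\le n\Delta+1$. Adding $2n\Delta+1$ sets $\{0,-\mathbf e_i\}$ for each unit vector $\mathbf e_i$ turns the inequality into an equation.

Solve the linear program that chooses a convex combination from each set, with total $b$. Reject if it is infeasible. The program has one equation per set and $r$ further equations, so a basic solution uses more than one element in at most $r$ sets. Choose $z_j^*$ among the elements used from $Z_j$. Then $\|b-\sum_jz_j^*\|_\infty\le2r\Delta$.

If there is a solution, take one that differs from $z^*$ in the fewest sets. Consider the nonzero differences $z_j-z_j^*$. After subtracting their average, they have norm at most $4\Delta$ and sum to zero. By the Steinitz lemma, the differences themselves can be ordered with all partial sums of norm at most $6r\Delta$. These partial sums are distinct, since otherwise we could undo a set of changes with sum zero. Hence fewer than $R=(12r\Delta+1)^r$ sets are changed.

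For each vector $v$ that occurs in some $Z_j-z_j^*$, mark $R$ of the sets with $z_j^*+v\in Z_j$, or all of them if there are fewer. Suppose our solution changes an unmarked set by $v$. Then some set marked for $v$ is unchanged, and we can move the change there. Repeating this gives a solution that changes only marked sets. So we may delete each unmarked set and subtract its $z_j^*$ from $b$. At most $(4\Delta+1)^rR$ sets remain, each with at most $(2\Delta+1)^r$ elements.
\qed\end{proof}

\begin{proof}[of the upper bounds in Theorem~\ref{thm:size}]
All the problems are NP-hard by Section~\ref{sec:hard}, so compressions into NP suffice.

\paragraph{The bound $(m\Delta)^{O(m)}$.} For maximin and Bucklin, put $\Delta=2$. If the number $n$ of votes is at most $(m\Delta)^m$, return the input. Otherwise we can list all extensions of every vote in polynomial time. We express the victory of $c$ as a disjunction of at most $m^m$ systems, each with at most $2m$ inequalities.
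\begin{itemize}
\item For a scoring rule, the score of $c$ exceeds each other score by at least one.
\item For Bucklin, there is a $k$ such that $c$, and no other candidate, is among the first $k$ in a strict majority of the votes.
\item For maximin, there are a candidate $y\ne c$ and an opponent $\pi(x)\ne x$ for each $x\ne c$ such that $D(c,x)\ge D(c,y)\ge D(x,\pi(x))+1$ for all $x\ne c$.
\end{itemize}
A vote contributes at most $\Delta$ in absolute value to each inequality. Apply Lemma~\ref{lem:prox} to every system and output the disjunction.

\paragraph{The bound $2^{O(m^2)}$.} Here we use the integer program of \citet{BHN}. There are at most $2^{m^2}$ distinct partial votes. Introduce a variable for each partial vote and each of its extensions, counting how often that extension is used. Scores and margins are linear in these $2^{O(m^2)}$ variables. For Copeland and ranked pairs, the outcome depends only on the weak order of the margins, and we try all weak orders. This solves the problem in time $F(m)\poly(n)$ with $F(m)=2^{2^{O(m^2)}}$.

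If $n\ge F(m)$, this is polynomial time. Otherwise, output the distinct partial votes with their multiplicities in binary, padded to length at least $2^{m^2}$. The output has $2^{O(m^2)}$ bits. The padded language is in NP: guess the variables and evaluate the rule. For ranked pairs, all tie-breakings can be checked by searching at most $3^{m^2}$ states, in which each arc is pending, locked, or rejected.
\qed\end{proof}

\subsection{Coalitional Manipulation}

We combine the support argument of \citet{ES} with the familiar step of solving very large instances outright; see, for example, \citep{Wlo}.

\begin{theorem}\label{thm:cm}
For every scoring rule, maximin, Copeland, and ranked pairs, \CM{} has a compression of size $\poly(m)$, whatever the number of manipulators. It has a polynomial kernel for maximin, Copeland, and every scoring rule for which it is NP-hard.
\end{theorem}

\begin{proof}
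Associate with a linear order the vector in $\{0,1\}^{2m^2}$ that records its positions and its pairwise comparisons. The outcome depends only on the sum of these vectors over all votes.

Among successful manipulations, take one whose vector of multiplicities of linear orders is lexicographically least. Say it uses $s$ distinct orders. Suppose two different subsets of these orders have the same sum, and hence the same size. We can then exchange one copy of either subset for a copy of the other, and one of the two exchanges is a lexicographic decrease. So all subset sums are distinct. This gives $2^s\le(s+1)^{2m^2}$, and $s=O(m^2\log m)$.

Try all such sets of orders and, for the rules based on margins, all weak orders of the margins. Each choice gives an integer program with $s$ variables. The total time is $F(m)\poly(n)$ with $F(m)=2^{\poly(m)}$, where $n$ includes the manipulators.

If $n\ge F(m)$, solve the instance. Otherwise, write in binary the number of manipulators and the sum of the vectors of the other voters. This takes $\poly(m)$ bits. For all the rules except possibly ranked pairs, the $s$ orders and their multiplicities form an NP certificate. The kernels follow by reducing back; see \citep{DMN} for references on NP-hardness under maximin and Copeland.
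\qed\end{proof}

\section{Conclusion and Future Work}

For pure scoring rules, \PW{} has a polynomial kernel in the number of candidates only when it is solvable in polynomial time, unless \caveat. Under Hypothesis H, the best kernels have size $2^{m^{1\pm o(1)}}$ for Borda, $k$-approval with fixed $k\ge2$, maximin, and Bucklin. They have size $2^{m^{2\pm o(1)}}$ for Copeland and ranked pairs.

Two questions remain. Our bounds determine the power of $m$ in the exponent, but not the logarithmic factors; for instance, we do not know whether Borda has a kernel of size $2^{O(m)}$. Also, for a pure scoring rule with a hard vector and very large entries, we only place the power in the interval $[1,2]$. Both endpoints are attained by pure scoring rules, and it would be interesting to read the exact value off the score vectors.

\end{document}
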